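\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}
\newcommand{\ep}{\varepsilon}
\newcommand{\muB}{\mu_{\mathrm{B}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of Ahlfors regularity for Smale spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gerontogiannis showed that every mixing Smale space has a compatible Smale space metric for which Bowen's measure is Ahlfors regular. We give a short proof that starts from the axioms. The metric is a weighted supremum of the original one along orbits, and it has the same contraction constant. The measure is estimated by inserting and deleting a segment in a periodic orbit and summing a power series. We also recover the regularity theorem for semi-conformal Smale spaces and the accompanying dimension estimates.
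\end{abstract}

\maketitle

\section{Introduction}

Ahlfors regularity is one of the strongest forms of homogeneity that a fractal can have. A Borel measure $\mu$ on a compact metric space $(X,d)$ is \emph{Ahlfors $s$-regular}, where $s>0$, if for some $C\geq 1$ all closed balls satisfy
\[
C^{-1}r^s\leq \mu(\overline{B}(x,r))\leq Cr^s \qquad (x\in X,\ 0\leq r<\diam X).
\]
Such a measure is comparable to the $s$-dimensional Hausdorff measure, and its existence forces the Hausdorff, box-counting and Assouad dimensions of $X$ to equal $s$ \cite[Section 1.4]{MT}. Gerontogiannis \cite[Corollary 7.8]{Ger} proved that, after a topological conjugacy, the measure of maximal entropy of a mixing Smale space has this property. We prove his theorem in the following explicit form.

\begin{thm*}[see Theorem \ref{thm:main}]
Let $(X,d,\varphi)$ be an infinite mixing Smale space with contraction constant $\lambda$ and topological entropy $h$. Then
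\[
\rho(x,y)=\sup_{i\in \mathbb Z}\lambda^{-|i|}d(\varphi^ix,\varphi^iy)
\]
is a compatible metric, $(X,\rho,\varphi)$ is a self-similar Smale space with contraction constant $\lambda$, and Bowen's measure is Ahlfors $(2h/\log\lambda)$-regular for $\rho$.
\end{thm*}

The proof has two steps. In the first we compare the number of periodic points in a Bowen ball of length $n$ with the total number of periodic points of a period that is shorter by about $n$. If points of period $N$ are given the weight $t^N$, this change of period becomes a factor of about $t^n$. Letting $t$ increase to $e^{-h}$, we find that the ball has measure comparable to $e^{-nh}$. In the second step we observe that a $\rho$-ball of radius $\lambda^{-n}$ is comparable to a Bowen ball of length $2n+1$.

Let us compare this with earlier work. The proof in \cite{Ger} transfers the regularity of Parry's measure through a Markov partition, and most of it is devoted to controlling the overlaps of the refined and enlarged rectangles. The metric there comes from Artigue \cite{Artigue}, who modifies the metric of Fried \cite{Fried} and Fathi \cite{Fathi}, which in turn rests on Frink's metrisation theorem \cite{Frink}. The formula for $\rho$ is Artigue's, as is the link between self-similar metrics and two-sided Bowen balls. Our observation is that on a Smale space the formula can be applied to the given metric, with the given constant $\lambda$. The constructions of Frink, Fried and Fathi are then unnecessary.

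The estimate for Bowen balls is also known: it is the Gibbs property, which goes back to Bowen \cite{Bowen71,Bowen74}, see also \cite[Chapter 20]{KH} and \cite{CT}. Quoting it together with Artigue's theorem already gives a route to Ahlfors regularity that avoids Markov partitions. Its usual proof, however, uses specification for arbitrarily many orbit segments, compares separated sets at several scales, and first shows that their cardinalities lie within constant multiples of $e^{nh}$. The proof below joins two segments, counts at one scale, and needs only the lower bound on covering numbers that comes from submultiplicativity. Counting periodic points in Bowen balls is Bowen's idea. Taking a limit at the critical exponent of a series is the method of Patterson \cite{Patterson} and Sullivan \cite{Sullivan}, and Parry \cite{Parry} used a similar summation for closed orbits. We have not seen the Gibbs property derived from this combination before.

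No property of Smale spaces is quoted in the estimates. The uniqueness of the measure of maximal entropy, which is built into the definition of Bowen's measure, serves only to give that name to the measure we construct.

The paper is organised as follows. Section \ref{sec:Smale} derives from the axioms the two standard facts that we need, namely exponential expansiveness and a closing lemma. Section \ref{sec:periodic} estimates the measure of Bowen balls, and Section \ref{sec:Ahlfors} completes the proof of the theorem. In Section \ref{sec:semi}, which is not needed for that proof, we deduce the version for semi-conformal Smale spaces \cite[Theorem 7.6]{Ger} and the dimension estimates.

\section{Smale spaces}\label{sec:Smale}

\subsection{Preliminaries}
We use the conventions of \cite{Ger}.

\begin{definition}[{\cite[Section 7.1]{Ruelle}}]
A \emph{Smale space} is a compact metric space $(X,d)$ with a homeomorphism $\varphi$, constants $\ep_X>0$ and $\lambda>1$, and a continuous map $(x,y)\mapsto [x,y]\in X$ defined for $d(x,y)\leq \ep_X$, with the following properties. Whenever both sides are defined,
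\begin{align*}
&\text{(B1)}\quad [x,x]=x, &&\text{(B2)}\quad [x,[y,z]]=[x,z],\\
&\text{(B3)}\quad [[x,y],z]=[x,z], &&\text{(B4)}\quad \varphi[x,y]=[\varphi x,\varphi y].
\end{align*}
Moreover, for $0<r\leq \ep_X$ the sets
\begin{align*}
X^s(x,r)&=\{y: d(x,y)<r,\ [x,y]=y\},\\
X^u(x,r)&=\{y: d(x,y)<r,\ [y,x]=y\}
\end{align*}
satisfy
\begin{align*}
\text{(C1)}\quad& d(\varphi y,\varphi z)\leq \lambda^{-1}d(y,z) &&\text{for } y,z\in X^s(x,r),\\
\text{(C2)}\quad& d(\varphi^{-1} y,\varphi^{-1} z)\leq \lambda^{-1}d(y,z) &&\text{for } y,z\in X^u(x,r).
\end{align*}
We call the Smale space \emph{self-similar} if both $\varphi$ and $\varphi^{-1}$ are $\lambda$-Lipschitz, and \emph{semi-conformal} if at least one of them is.
\end{definition}

Throughout, $(X,d,\varphi)$ is a Smale space which is \emph{mixing}: any two non-empty open sets $U,V$ satisfy $\varphi^n(U)\cap V\neq\varnothing$ for all large $n$. As in \cite{Ger}, we assume that $X$ is infinite. This excludes only the one-point space.

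From (B1), (B4), (C1) and (C2) we have
\begin{equation}\label{eq:contract}
\varphi(X^s(x,r))\subset X^s(\varphi x,r/\lambda),\qquad
\varphi^{-1}(X^u(x,r))\subset X^u(\varphi^{-1} x,r/\lambda).
\end{equation}
Using (B1) and uniform continuity, fix $\ep\in(0,\ep_X/2]$ such that $[x,y]$ is at distance less than $\ep_X/2$ from both $x$ and $y$ whenever $d(x,y)\leq\ep$. (This is the constant $\ep_X'$ of \cite{Ger}.) By (B2) and (B3),
\begin{equation}\label{eq:bracket}
d(x,y)\leq \ep\quad\Longrightarrow\quad [x,y]\in X^s(x,\ep_X/2)\cap X^u(y,\ep_X/2).
\end{equation}
The next lemma is standard, compare \cite[Lemma 6.7]{Ger}.

\begin{lemma}\label{lem:expansive}
If $d(\varphi^ix,\varphi^iy)\leq\ep$ for $|i|\leq n$, then $d(x,y)\leq \ep_X\lambda^{-n}$. In particular, if this holds for all $i\in\mathbb Z$, then $x=y$.
\end{lemma}

\begin{proof}
Let $z=[x,y]$. By (B4), $\varphi^iz=[\varphi^ix,\varphi^iy]$ for $|i|\leq n$. So \eqref{eq:bracket} gives $\varphi^{-n}z\in X^s(\varphi^{-n}x,\ep_X/2)$ and $\varphi^{n}z\in X^u(\varphi^{n}y,\ep_X/2)$. By \eqref{eq:contract}, both $d(x,z)$ and $d(y,z)$ are less than $\lambda^{-n}\ep_X/2$.
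\end{proof}

\subsection{Entropy}
For $n\geq 1$ write
\begin{gather*}
d_n(x,y)=\max_{0\leq i<n}d(\varphi^ix,\varphi^iy),\\
B_n(x)=\{y: d_n(x,y)<\ep/2\},\qquad P_n=\{x:\varphi^nx=x\},
\end{gather*}
and let $B_0(x)=X$. The open sets $B_n(x)$ are the \emph{Bowen balls}. Lemma \ref{lem:expansive} shows that
\begin{equation}\label{eq:separated}
d_n(p,q)>\ep\quad\text{for distinct } p,q\in P_n.
\end{equation}

Let $c_n(r)$ be the least number of sets of $d_n$-diameter at most $r$ that cover $X$. The topological entropy is $h=\lim_{r\to0}\lim_{n}\frac1n\log c_n(r)$. The inner limit exists, and is an infimum, because $c_{n+m}(r)\leq c_n(r)c_m(r)$. By Lemma \ref{lem:expansive}, $\varphi^k$ maps a set of $d_{n+2k}$-diameter at most $\ep$ to a set of $d_n$-diameter at most $\ep_X\lambda^{-k}$. Hence $c_n(\ep_X\lambda^{-k})\leq c_{n+2k}(\ep)$, and $h$ is already attained at $r=\ep$. Writing $c_n=c_n(\ep)$, we have
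\begin{equation}\label{eq:entropy}
\lim_{n\to\infty}\tfrac1n\log c_n=h<\infty\qquad\text{and}\qquad c_n\geq e^{nh}\quad (n\geq1).
\end{equation}

Every invariant Borel probability measure $\mu$ has entropy $h_\mu\leq h$ \cite[Theorem 8.6]{Walters}. \emph{Bowen's measure} $\muB$ is the unique one with $h_\mu=h$, see \cite{Bowen74} and \cite[Chapter 7]{Ruelle}.

\subsection{Closing orbits}
The two lemmas of this subsection are classical, see \cite[Proposition 3.6]{BowenBook} and \cite{Bowen71}. We include their proofs.

\begin{lemma}\label{lem:shadow}
There is $\eta>0$ with the following property. If $(x_i)_{i\in\mathbb Z}$ is a sequence of period $N$ with $d(\varphi x_i,x_{i+1})<\eta$ for all $i$, then some $p\in P_N$ satisfies $d(\varphi^ip,x_i)<\ep/2$ for all $i$.
\end{lemma}

\begin{proof}
Put $\beta=\ep/4$ and $\gamma=(1-\lambda^{-1})\beta/2$. Choose $\eta\in(0,\gamma]$ so that $d([u,v],[u',v])<\gamma$ whenever $d(u,u')<\eta$ and both brackets are defined.

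Fix $k\geq 1$. Let $y_{-k}=x_{-k}$ and $y_{i+1}=[x_{i+1},\varphi y_i]$ for $i\geq -k$. We claim that these points are defined and that
\[
y_i\in X^s(x_i,\beta),\qquad y_{i+1}\in X^u(\varphi y_i,\gamma).
\]
Suppose that $y_i\in X^s(x_i,\beta)$, which is true for $i=-k$. By \eqref{eq:contract}, $\varphi y_i=[\varphi x_i,\varphi y_i]$ and $d(x_{i+1},\varphi y_i)<\eta+\beta/\lambda$. So $y_{i+1}$ is defined, and it lies within $\gamma$ of $\varphi y_i$ by the choice of $\eta$. Thus $d(x_{i+1},y_{i+1})<\eta+\beta/\lambda+\gamma\leq\beta$, and (B2) and (B3) complete the induction.

Let $z_k=\varphi^{-k}y_k$. For $|i|\leq k$, \eqref{eq:contract} gives
\[
d(\varphi^iz_k,y_i)\leq\sum_{j=i}^{k-1}d\big(\varphi^{i-j-1}y_{j+1},\varphi^{i-j-1}(\varphi y_j)\big)\leq\frac{\gamma}{\lambda-1}<\frac{\beta}{2}.
\]
An accumulation point $p$ of $(z_k)$ therefore satisfies $d(\varphi^ip,x_i)\leq 3\beta/2<\ep/2$ for all $i$. The same holds for $\varphi^Np$, so $\varphi^Np=p$ by Lemma \ref{lem:expansive}.
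\end{proof}

\begin{lemma}\label{lem:closing}
There is $T\geq1$ such that, for all $x,y\in X$, $n\geq1$ and $m\geq0$, some $p\in P_{n+m+2T}$ satisfies $p\in B_n(x)$ and $\varphi^{n+T}p\in B_m(y)$.
\end{lemma}

\begin{proof}
Cover $X$ by finitely many non-empty open sets of diameter less than $\eta/2$. By mixing, there is $T\geq1$ with $\varphi^T(U)\cap V\neq\varnothing$ for all members $U,V$ of the cover. So we can find $v,w\in X$ such that $v,\varphi^Tv,w,\varphi^Tw$ are at distance less than $\eta/2$ from $\varphi^nx,y,\varphi^my,x$, respectively. Apply Lemma \ref{lem:shadow} to the periodic repetition of
\[
x,\ldots,\varphi^{n-1}x,\quad v,\ldots,\varphi^{T-1}v,\quad y,\ldots,\varphi^{m-1}y,\quad w,\ldots,\varphi^{T-1}w,
\]
where the third block is omitted if $m=0$.
\end{proof}

\section{Periodic points and Bowen's measure}\label{sec:periodic}

Let $\tau=2T$. The aim of this section is the following form of the Gibbs property.

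\begin{thm}\label{thm:Gibbs}
For all $x\in X$ and $n\geq1$,
\begin{equation}\label{eq:Gibbs}
\muB(B_n(x))\leq e^{-(n-\tau)h}\qquad\text{and}\qquad \muB(\cl B_n(x))\geq e^{-(n+\tau)h}.
\end{equation}
\end{thm}

All the counting is done in one lemma.

\begin{lemma}\label{lem:count}
For all $x\in X$ and $n,m\geq1$,
\begin{enumerate}[(1)]
\item $\#P_n\leq c_n\leq\#P_{n+\tau}$;
\item $\#(P_{n+m+\tau}\cap B_n(x))\geq\#P_m$;
\item $\#(P_{n+m}\cap B_n(x))\leq\#P_{m+\tau}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first inequality follows from \eqref{eq:separated}. By Lemma \ref{lem:closing} with $m=0$, the balls $B_n(p)$ with $p\in P_{n+\tau}$ cover $X$. This gives the second.

(2) To each $y\in P_m$, Lemma \ref{lem:closing} assigns a point $p\in P_{n+m+\tau}\cap B_n(x)$ with $\varphi^{n+T}p\in B_m(y)$. The assignment is injective, since the balls $B_m(y)$ with $y\in P_m$ are disjoint by \eqref{eq:separated}.

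(3) Distinct points $p,q\in P_{n+m}\cap B_n(x)$ satisfy $d_{n+m}(p,q)>\ep$ and $d_n(p,q)<\ep$. Hence $d_m(\varphi^np,\varphi^nq)>\ep$. So there are at most $c_m\leq\#P_{m+\tau}$ such points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Gibbs}]
For $0<t<e^{-h}$ define
\[
Z(t)=\sum_{N\geq1}t^N\#P_N,\qquad \mu_t=\frac1{Z(t)}\sum_{N\geq1}t^N\sum_{p\in P_N}\delta_p.
\]
By \eqref{eq:entropy} and part (1) of Lemma \ref{lem:count}, $Z(t)$ is finite and $Z(t)\geq t^\tau\sum_{n\geq1}(te^h)^n$. Thus $\mu_t$ is an invariant probability measure, and $Z(t)\to\infty$ as $t\uparrow e^{-h}$. Parts (2) and (3) give
\begin{align*}
Z(t)\mu_t(B_n(x))&\geq\sum_{m\geq1}t^{n+m+\tau}\#P_m=t^{n+\tau}Z(t),\\
Z(t)\mu_t(B_n(x))&\leq\sum_{N\leq n}\#P_N+\sum_{m\geq1}t^{n+m}\#P_{m+\tau}\leq\sum_{N\leq n}\#P_N+t^{n-\tau}Z(t).
\end{align*}
Let $\mu$ be a weak$^*$ limit of the $\mu_t$ along a sequence $t\uparrow e^{-h}$. It is an invariant probability measure. Upper bounds on open sets and lower bounds on closed sets pass to the limit, so dividing by $Z(t)$ shows that $\mu$ satisfies \eqref{eq:Gibbs}.

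Finally, let $\xi$ be a finite Borel partition of $X$ into sets of diameter less than $\ep/2$. Every atom of $\xi_n=\bigvee_{i=0}^{n-1}\varphi^{-i}\xi$ lies in some $B_n(x)$. Hence
\[
-\sum_{A\in\xi_n}\mu(A)\log\mu(A)\geq(n-\tau)h.
\]
Dividing by $n$ and letting $n\to\infty$ gives $h_\mu\geq h$. So $\mu$ has maximal entropy, that is, $\mu=\muB$.
\end{proof}

\begin{remark}
Bowen's measure is sometimes introduced as the limit of the uniform measures on the sets $P_N$. With that definition the last paragraph of the proof can be omitted, because $\mu_t$ is an average of those measures in which each individual weight tends to zero.
\end{remark}

\section{Self-similarity and Ahlfors regularity}\label{sec:Ahlfors}

Define
\[
\rho(x,y)=\sup_{i\in\mathbb Z}\lambda^{-|i|}d(\varphi^ix,\varphi^iy),\qquad s_0=\frac{2h}{\log\lambda}.
\]

\begin{thm}\label{thm:main}
The identity map is a topological conjugacy from $(X,d,\varphi)$ to $(X,\rho,\varphi)$. The latter is a mixing self-similar Smale space with contraction constant $\lambda$, and $\muB$ is Ahlfors $s_0$-regular on $(X,\rho)$. If $(X,d,\varphi)$ is itself self-similar, then $\rho=d$.
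\end{thm}

We first record the properties of the metric. Put $a=\ep/3$ and $b=\max\{\ep_X,\diam(X,d)\}$, so that $d\leq\rho\leq b$.

\begin{lemma}\label{lem:metric}
The function $\rho$ is a metric compatible with the topology of $X$, and $(X,\rho,\varphi)$ is a self-similar Smale space with constants $\ep_X$ and $\lambda$. Moreover, for $n\geq0$,
\begin{enumerate}[(1)]
\item if $\rho(x,y)\leq a\lambda^{-n}$, then $d(\varphi^ix,\varphi^iy)<\ep/2$ for $|i|\leq n$;
\item if $d(\varphi^ix,\varphi^iy)\leq\ep$ for $|i|\leq n$, then $\rho(x,y)\leq b\lambda^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Clearly $\rho$ is a metric. It is continuous for $d$, being the uniform limit of the maxima over $|i|\leq n$. Since $\rho\geq d$, the two topologies agree. Shifting the index changes each weight by a factor of at most $\lambda$, so $\varphi$ and $\varphi^{-1}$ are $\lambda$-Lipschitz for $\rho$.

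Restrict the bracket to the pairs with $\rho(x,y)\leq\ep_X$. Then (B1)--(B4) persist, and the new local stable and unstable sets are contained in the old ones. For $y,z\in X^s(x,\ep_X)$ we have
\[
\lambda^{-|i|}d(\varphi^{i+1}y,\varphi^{i+1}z)\leq\lambda^{-1}\rho(y,z)\qquad(i\in\mathbb Z).
\]
Indeed, for $i\geq0$ this follows from \eqref{eq:contract} and (C1), and for $i<0$ it follows from $|i|=|i+1|+1$. This is (C1) for $\rho$. The proof of (C2) is symmetric.

Part (1) is immediate from the definition of $\rho$. In part (2), Lemma \ref{lem:expansive} gives $d(\varphi^ix,\varphi^iy)\leq\ep_X\lambda^{-(n-|i|)}$ for $|i|\leq n$. So these terms of the supremum are at most $\ep_X\lambda^{-n}$. The other terms are at most $\diam(X,d)\lambda^{-n}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Mixing, $h$ and $\muB$ depend only on the topology. If $\varphi$ and $\varphi^{-1}$ are $\lambda$-Lipschitz for $d$, then the supremum defining $\rho$ is attained at $i=0$, so $\rho=d$. In view of Lemma \ref{lem:metric}, only the regularity remains to be proved. For $n\geq0$ let
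\[
V_n(x)=\varphi^n\big(B_{2n+1}(\varphi^{-n}x)\big)=\{y: d(\varphi^ix,\varphi^iy)<\ep/2\text{ for }|i|\leq n\}.
\]
By Lemma \ref{lem:metric},
\[
\overline B_\rho(x,a\lambda^{-n})\subset V_n(x)\qquad\text{and}\qquad \cl V_n(x)\subset\overline B_\rho(x,b\lambda^{-n}).
\]
Let $K=e^{(\tau+1)h}$. Since $\muB$ is invariant and $e^{2h}=\lambda^{s_0}$, Theorem \ref{thm:Gibbs} gives
\begin{equation}\label{eq:twosided}
\muB(V_n(x))\leq K\lambda^{-ns_0}\qquad\text{and}\qquad\muB(\cl V_n(x))\geq K^{-1}\lambda^{-ns_0}.
\end{equation}
For $0<r\leq b$, take the least $n\geq0$ with $b\lambda^{-n}\leq r$. For $0<r\leq a$, take the greatest $n\geq0$ with $r\leq a\lambda^{-n}$. These choices give, respectively,
\begin{equation}\label{eq:Ahlfors}
\muB(\overline B_\rho(x,r))\geq K^{-1}\Big(\frac{r}{\lambda b}\Big)^{s_0}\qquad\text{and}\qquad
\muB(\overline B_\rho(x,r))\leq K\Big(\frac{\lambda r}{a}\Big)^{s_0}.
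\end{equation}
The second bound is trivial for $r>a$, so it holds for all $r>0$. If $s_0$ were zero, then $K=1$ and every ball would have full measure, which is impossible because $X$ has more than one point. So $s_0>0$, and letting $r\to0$ settles the case $r=0$.
\end{proof}

\section{Semi-conformal Smale spaces and dimension estimates}\label{sec:semi}

We now return to the original metric $d$. Theorem 7.6 of \cite{Ger} gives a condition for regularity in this metric. Its hypothesis involves Markov partitions, so we recall their definition.

A \emph{Markov partition} is a finite cover $\mathcal R_1$ of $X$ by non-empty sets with disjoint interiors, each the closure of its interior, with the following two properties. First, each $R\in\mathcal R_1$ has diameter at most $\ep$ and contains $[x,y]$ for all $x,y\in R$. Second, write $X^s(x,R)=X^s(x,2\ep)\cap R$ and $X^u(x,R)=X^u(x,2\ep)\cap R$. If $R,S\in\mathcal R_1$, $x\in\Int R$ and $\varphi x\in\Int S$, then
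\begin{equation}\label{eq:Markov}
\varphi(X^s(x,R))\subset X^s(\varphi x,S),\qquad \varphi^{-1}(X^u(\varphi x,S))\subset X^u(x,R).
\end{equation}

Let $\mathcal R_n$ consist of the members of $\bigvee_{|i|<n}\varphi^{-i}(\mathcal R_1)$ with non-empty interior, and let $D_n$ be their largest $d$-diameter. By Lemma \ref{lem:expansive}, $D_n\to0$, so we can define $n_r=\min\{n\geq1:D_n\leq r\}$ for $r>0$. The sequence $(\mathcal R_n)$ has the \emph{uniform finite clustering property} if there is $M$ such that, for all $x\in X$ and $0<r<\diam(X,d)$, the ball $\overline B_d(x,r)$ meets at most $M$ members of $\mathcal R_{n_r}$.

\begin{thm}\label{thm:semi}
Suppose that $(X,d,\varphi)$ is semi-conformal and that some sequence $(\mathcal R_n)$ as above has the uniform finite clustering property. Then $\muB$ is Ahlfors $s_0$-regular on $(X,d)$. In particular, the Hausdorff, box-counting and Assouad dimensions of $(X,d)$ equal $s_0$, and its $s_0$-dimensional Hausdorff measure is strictly positive.
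\end{thm}

\begin{lemma}\label{lem:diam}
Each $\mathcal R_n$ covers $X$. If $(X,d,\varphi)$ is semi-conformal, there is $\zeta>0$ such that $D_n\geq\zeta\lambda^{-n+1}$ for all $n\geq1$.
\end{lemma}

\begin{proof}
By Baire's theorem, the points whose orbits avoid the boundaries of the members of $\mathcal R_1$ are dense. Let $x$ be such a point, and let $R_i\in\mathcal R_1$ contain $\varphi^ix$ in its interior. Then $\bigcap_{|i|<n}\varphi^{-i}(R_i)$ is a member of $\mathcal R_n$ containing $x$. So the closed set $\bigcup\mathcal R_n$ is dense, and hence equals $X$.

Replacing $\varphi$ by $\varphi^{-1}$ and $[x,y]$ by $[y,x]$ if necessary, assume that $\varphi^{-1}$ is $\lambda$-Lipschitz. Keep $x$ as above. We claim that $X^s(x,R_0)$ contains a point $y\neq x$. Otherwise every $w\in R_0$ satisfies $[x,w]=x$, that is, $x\in X^u(w,2\ep)$. Then $\diam\varphi^{-k}(R_0)\to0$ by \eqref{eq:contract}. But by mixing, $\varphi^{-k}(R_0)$ meets two fixed open sets at positive distance from each other for all large $k$. This contradiction proves the claim.

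By \eqref{eq:Markov}, $\varphi^ky\in R_k$ for all $k\geq0$. So $\varphi^{n-1}x$ and $\varphi^{n-1}y$ both lie in $\bigcap_{|i|<n}\varphi^{-i}(R_{n-1+i})\in\mathcal R_n$. Their distance is at least $\lambda^{-n+1}d(x,y)$, so we can take $\zeta=d(x,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:semi}]
Since $d\leq\rho$, the ball $\overline B_d(x,r)$ contains $\overline B_\rho(x,r)$, and the lower bound follows from \eqref{eq:Ahlfors}. For the upper bound let $n=n_r$. By part (2) of Lemma \ref{lem:metric} and Lemma \ref{lem:diam}, each member of $\mathcal R_n$ has $\rho$-diameter at most
\[
b\lambda^{-n+1}\leq bD_n/\zeta\leq br/\zeta.
\]
So $\overline B_d(x,r)$ is covered by at most $M$ closed $\rho$-balls of radius $br/\zeta$, and \eqref{eq:Ahlfors} applies again. The remaining assertions are the general consequences of Ahlfors regularity recalled in the introduction.
\end{proof}

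We finish with the dimension estimates.

\begin{cor}\label{cor:dim}
The upper box-counting dimension of $(X,d)$ is at most $2h/\log\lambda$. If $\varphi$ and $\varphi^{-1}$ are $\Lambda$-Lipschitz for some $\Lambda>1$, then
\[
\frac{2h}{\log\Lambda}\leq\dim_H(X,d)\leq\underline{\dim}_B(X,d)\leq\overline{\dim}_B(X,d)\leq\frac{2h}{\log\lambda}.
\]
\end{cor}

\begin{proof}
The upper bound follows from $d\leq\rho$ and Theorem \ref{thm:main}. For the lower bound, note that $\overline B_d(x,a\Lambda^{-n})\subset V_n(x)$. By \eqref{eq:twosided}, $\muB(\overline B_d(x,r))$ is then at most a constant times $r^{2h/\log\Lambda}$, and the mass distribution principle \cite[Section 4.1]{Falconer} applies.
\end{proof}

\begin{remark}
Corollary 7.10 of \cite{Ger} has the upper bound $2h/(\log\lambda-\log(2A_X))$ and assumes that $\lambda>2A_X$. Here $A_X$ is a constant such that $[x,y]$ lies within $A_Xd(x,y)$ of both $x$ and $y$ for nearby $x,y$. The triangle inequality forces $2A_X\geq1$, so Corollary \ref{cor:dim} contains that result. Bounds of the same form for systems with exponential specification appear in \cite{HTZ}.
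\end{remark}

\end{document}
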